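\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\I}{\mathbb I}

\title[Interacting strong particles]{Gradient structure, transport coefficients and hydrodynamics for interacting strong particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strong particles push aside the occupants of the site they jump to. We show that their dynamics can be made gradient and reversible for every finite range interaction in every dimension. If $z(\rho)$ is the equilibrium fugacity, the diffusion coefficient is $z'(\rho)$ and the mobility is $2z(\rho)$. We prove the hydrodynamic limit at all temperatures and for arbitrary initial profiles, on the torus and between two reservoirs. In the second case we also find exactly the steady state and the cumulant generating function of the current.
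\end{abstract}

\maketitle

\section{Introduction}

The large scale behavior of a diffusive lattice gas is governed by its diffusion coefficient and its mobility \cite{Spohn,KL}. Both reduce to equilibrium averages when the dynamics is reversible and of \emph{gradient type}, that is, when the instantaneous current is a discrete gradient. For particles interacting through a Hamiltonian the two requirements are hard to reconcile. In one dimension suitable rates are known for the Ising chain \cite{KLS}, and they exist for every finite range Gibbs measure \cite{Nag}. We know of no construction for a general Gibbs measure in higher dimensions; see \cite{DCG} for a discussion. Without the gradient property, the hydrodynamic limit was proved in \cite{VY} under a mixing condition, with coefficients given by a variational formula. For the Ising lattice gas with Metropolis rates only approximate expressions are available \cite{HBSP}.

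Gabrielli and Krapivsky \cite{GK} showed that pushing is a source of gradient models. In their one-dimensional exclusion process a particle that hops onto an occupied site shifts the row ahead of it, at rate $r(k)$ if $k$ particles move. The Bernoulli measures are reversible and $D(\rho)=\sum_k k^2r(k)\rho^{k-1}$, in agreement with the hydrodynamic limit proved in \cite{CGST}. Their argument rests on the reflection symmetry of one-dimensional clusters. They extend it to sites holding several particles, and to a nearest neighbor interaction, for which $D$ is evaluated only in the absence of pushing.

Here we remove the restrictions on the dimension and on the interaction. A particle leaves its site at an Arrhenius rate. If the site it reaches is full, one occupant is expelled in a random direction, and so on until there is room. For any finite range interaction this dynamics is reversible and gradient, and
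\begin{equation}\label{main}
D(\rho)=z'(\rho),\qquad \sigma(\rho)=2z(\rho),
\end{equation}
where $z(\rho)$ is the fugacity at density $\rho$. Our main theorem is that the density converges to the solution of $\partial_t\rho=\Delta z(\rho)$, on the torus and between two reservoirs. It needs no mixing condition. It covers critical points, phase coexistence, where $D=0$, and initial profiles with fully packed regions, where $D=\infty$. Between two reservoirs the steady state is a Gibbs measure with a linear fugacity profile, and the long time statistics of the current does not depend on the interaction.

The mechanism that replaces reflection symmetry is that a cascade of pushes is a stopped random walk. Dynkin's formula then writes the generator in terms of a Laplacian. The function $h$ whose gradient is the current is neither local nor bounded, which is an obstacle to the usual replacement lemmas. However, $h$ enters the evolution of the $H^{-1}$ norm with a favorable sign, so that lower bounds on $h$ are all we need.

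Several ingredients have earlier sources. Without interaction, and with one particle per site, the dynamics is the long range exclusion process of Spitzer \cite{Spi,Lig}, called jump-over exclusion in \cite{HKS}. Rates given by a ratio of equilibrium weights, and the fact that jumping over full stations preserves stationary weights, are classical in queueing theory \cite{vD,Bou,Ser}; Section \ref{sec:inv} is an instance of this. The use of the $H^{-1}$ norm in hydrodynamic limits goes back to \cite{CY,FS}, and the entropy production estimate to \cite{GPV}. Hydrodynamic limits through a phase transition were obtained on the torus for Ginzburg--Landau and phase field models \cite{Rez,BBR}. For those models De Masi, Olla and Presutti \cite{DOP} found Gibbsian steady states between reservoirs, and pointed out that the hydrodynamic limit of the open systems was unproved. Their models have unbounded continuous variables, while ours is a lattice gas with exclusion.

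\smallskip

Pushes can be arbitrarily long, so we say nothing about gradient models with a bounded range of motion. The hydrodynamic limit is proved in zero external field, and the mobility is obtained from the exact stationary response to a field. Below, $c$ and $C$ are positive constants that do not depend on the size of the system.

\section{Macroscopic description}

Fix $d\geq1$ and a capacity $M\geq1$, and let $\mathcal X=\{0,\dots,M\}^{\mathbb Z^d}$. We write $\delta_x$ for one particle at $x$, $\I$ for an indicator, and $\tau_x$ for the shifts, with $[\tau_x\eta](y)=\eta(y-x)$ and $\tau_xF(\eta)=F(\tau_{-x}\eta)$. An interaction is a translation covariant family of real functions $\Phi_A$, each depending on the configuration in the finite set $A$, with $\Phi_A=0$ if $A$ has diameter larger than $R$. The temperature is absorbed in $\Phi$. Put $H_B=\sum_{A\subset B}\Phi_A$, $a_x(\eta)=\I[\eta(x)<M]$ and
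\begin{equation}\label{g}
g_x(\eta)=\I[\eta(x)\geq1]\,\exp\Big\{\sum_{A\ni x}\big[\Phi_A(\eta)-\Phi_A(\eta-\delta_x)\big]\Big\}.
\end{equation}
Then $c\leq g_x\leq C$ whenever $x$ is occupied. The DLR equations for a Gibbs measure $\nu$ with fugacity $\zeta>0$ are equivalent to
\begin{equation}\label{dlr}
\nu\big(g_x(\eta)F(\eta-\delta_x)\big)=\zeta\,\nu(a_xF)
\end{equation}
for all $x$ and all local $F$, and then for all measurable $F\geq0$. For $\zeta=0$ the only solution is the point mass at the empty configuration.

The pressure and the free energy density are
$$
p(\lambda)=\lim_{B\uparrow\mathbb Z^d}\frac1{|B|}\log\sum_{\eta}e^{-H_B(\eta)+\lambda\sum_{x\in B}\eta(x)},\qquad f(\rho)=\sup_\lambda\{\lambda\rho-p(\lambda)\},
$$
where $B$ runs through cubes. We use two classical facts \cite{GR,Isr,Geo}. First, $p$ is strictly convex, and its slope tends to $0$ and $M$ at $-\infty$ and $+\infty$. Second, the densities of the translation invariant Gibbs measures with fugacity $e^\lambda$ form the interval $[p'(\lambda-),p'(\lambda+)]$. Hence $f\in C^1(0,M)$, and
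$$
z(\rho):=e^{f'(\rho)}
$$
extends to a continuous nondecreasing map of $[0,M]$ onto $[0,\infty]$. It is constant on each interval of phase coexistence. For each $\rho\in(0,M)$ there are translation invariant Gibbs measures with density $\rho$, and they all have fugacity $z(\rho)$.

Let $b_x=(M+1-\eta(x))\,g_x$. Taking $F=M-\eta(0)$ in \eqref{dlr}, we find for any such measure
\begin{equation}\label{bmean}
\nu(b_0)=z(\rho)(M-\rho).
\end{equation}
Since $c\,\eta(0)\leq b_0\leq C\eta(0)$, it follows that
\begin{equation}\label{zbound}
\frac{c\rho}{M-\rho}\leq z(\rho)\leq\frac{C\rho}{M-\rho}\,.
\end{equation}

With the normalization of \cite{GK}, the macroscopic current in a weak field $E$ is $-D(\rho)\nabla\rho+\sigma(\rho)E$, and the Einstein relation reads $2D=\sigma f''$.

\section{Interacting strong particles}\label{sec:model}

We treat two geometries together, with $N$ large compared with $R$. The \emph{torus} is $\Lambda_N=(\mathbb Z/N\mathbb Z)^d$, with boundary $\partial=\emptyset$. The \emph{cylinder} is $\Lambda_N=\{1,\dots,N-1\}\times(\mathbb Z/N\mathbb Z)^{d-1}$. Its boundary $\partial=\partial_-\cup\partial_+$ consists of the \emph{reservoir} sites, with first coordinate $0$ or $N$. Each $x\in\partial$ is joined only to its neighbor $x'$ in $\Lambda_N$.

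The Hamiltonian $H_N$ is built from $\Phi$, with an arbitrary frozen configuration beyond the faces of the cylinder. At an occupied site $x\in\Lambda_N$ we set $g_x(\eta)=e^{H_N(\eta)-H_N(\eta-\delta_x)}$, and at an empty site $g_x=0$, as in \eqref{g}. At $x\in\partial_\pm$ we set $g_x=\zeta_\pm>0$ and $\delta_x=0$. The \emph{free} sites of a configuration $\xi$ are
$$
V(\xi)=\{x\in\Lambda_N:\ \xi(x)<M\}\cup\partial,
$$
and the remaining sites are \emph{full}.

For each neighbor $u$ of $x$, a particle hops from $x$ to $u$ at rate $g_x(\eta)$. If $u$ is full, the particle takes the place of an occupant, which is pushed to a uniformly chosen neighbor of $u$. This is repeated instantaneously until some particle lands on a free site, possibly $x$ itself. We call the whole event a \emph{cascade}.

Let $X_t$ be the random walk on $\Lambda_N\cup\partial$ that crosses each bond at rate $q(u,u')=1$. We denote its law by $\mathbf P_u$ and its generator by $Q$, so that $Q$ is the discrete Laplacian $\Delta$. We keep the letters $q$ and $Q$ in formulas that do not use the symmetry of the rates. Let $T_\xi$ be the first time $t\geq0$ at which $X_t\in V(\xi)$. For $x,y\in V(\xi)$ and any site $u$ define
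\begin{align*}
c_\xi(x,y)&=\sum_{u'}q(x,u')\,\mathbf P_{u'}(X_{T_\xi}=y),\\
G_\xi(x,u)&=\I[u=x]+\sum_{u'}q(x,u')\,\mathbf E_{u'}\int_0^{T_\xi}\I[X_t=u]\,dt .
\end{align*}
The successive pushes follow the steps of $X$, so the generator of the process is
\begin{equation}\label{gen}
\mathcal L_NF(\eta)=\sum_{x\in\Lambda_N\cup\partial}g_x(\eta)\sum_y c_{\eta-\delta_x}(x,y)\big[F(\eta-\delta_x+\delta_y)-F(\eta)\big].
\end{equation}
In one dimension the gambler's ruin formula gives $c_\xi(x,y)=1/k$ for consecutive free sites at distance $k$. For example, with $M=1$ and a star marking the particle at $x$,
$$
\begin{array}{ll}
\circ\star\bullet\bullet\circ\ \longrightarrow\ \circ\circ\star\bullet\bullet&\quad\text{at rate } g_x/3,\\
\circ\star\bullet\bullet\circ\ \longrightarrow\ \star\circ\bullet\bullet\circ&\quad\text{at rate } g_x.
\end{array}
$$
For $\Phi=0$ these are the strong particles of \cite{GK} with $r(k)=1/k$.

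Two identities will be used throughout. Dynkin's formula for the walk stopped at $T_\xi$ gives, for every function $\phi$ on $\Lambda_N\cup\partial$,
\begin{equation}\label{dynkin}
\sum_yc_\xi(x,y)[\phi(y)-\phi(x)]=\sum_uG_\xi(x,u)\,Q\phi(u).
\end{equation}
Next write $V=V(\xi)\neq\emptyset$ and let $W$ be the set of full sites. In block notation $G_{VV}$ is the identity and $G_{VW}=Q_{VW}(-Q_{WW})^{-1}$. If a row vector $\zeta$ satisfies $\zeta Q=0$ on $\Lambda_N$, then $\zeta_VQ_{VW}+\zeta_WQ_{WW}=0$. Therefore
\begin{equation}\label{kac}
\sum_{x\in V(\xi)}\zeta(x)\,G_\xi(x,u)=\zeta(u)\qquad\text{for all }u.
\end{equation}
Finally, $c_\xi=q_{VV}+Q_{VW}(-Q_{WW})^{-1}Q_{WV}$, and the hitting distribution from $W$ is $(-Q_{WW})^{-1}Q_{WV}$. For symmetric $q$ this gives
\begin{equation}\label{sym}
c_\xi(x,y)=c_\xi(y,x),\qquad G_\xi(x,u)=\mathbf P_u(X_{T_\xi}=x).
\end{equation}

\section{Invariant measures and reversibility}\label{sec:inv}

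On the torus let $\zeta_N$ be a positive constant. On the cylinder let $\zeta_N(u)=\zeta_-+(\zeta_+-\zeta_-)u_1/N$. In both cases $\zeta_NQ=0$ on $\Lambda_N$. Consider the probability measure
\begin{equation}\label{mu}
\mu_N(\eta)=\frac1{Z_N}\,e^{-H_N(\eta)}\prod_{x\in\Lambda_N}\zeta_N(x)^{\eta(x)} .
\end{equation}
For every $x\in V(\xi)$, reservoir sites included,
\begin{equation}\label{add}
\mu_N(\xi+\delta_x)\,g_x(\xi+\delta_x)=\zeta_N(x)\,\mu_N(\xi).
\end{equation}
Given $F$, put $\phi_\xi(y)=F(\xi+\delta_y)-F(\xi)$ on $V(\xi)$ and $\phi_\xi=0$ on the full sites. Using \eqref{add}, and then \eqref{dynkin} and \eqref{kac}, we obtain
\begin{align*}
\mu_N(\mathcal L_NF)&=\sum_\xi\mu_N(\xi)\sum_{x,y\in V(\xi)}\zeta_N(x)\,c_\xi(x,y)[\phi_\xi(y)-\phi_\xi(x)]\\
&=\sum_\xi\mu_N(\xi)\sum_u\zeta_N(u)\,Q\phi_\xi(u)=0 .
\end{align*}
The last equality holds because $\zeta_NQ$ vanishes on $\Lambda_N$ and $\phi_\xi$ vanishes on $\partial$. Thus $\mu_N$ \emph{is invariant}. If $\zeta_N$ is constant, the flow $\zeta_N\mu_N(\xi)c_\xi(x,y)$ from $\xi+\delta_x$ to $\xi+\delta_y$ is symmetric in $x,y$, so $\mu_N$ \emph{is reversible}.

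For $x,y\in V(\xi)$ one can go from $\xi+\delta_x$ to $\xi+\delta_y$ using only hops onto free neighbors. Indeed, follow a self-avoiding path from $x$ to $y$, and cross each run of full sites by advancing one particle from each of them, starting at the front. Hence the chain is irreducible on the cylinder, and on the torus when the number of particles is fixed.

\section{Gradient condition}

The instantaneous current $j_\eta(u,u')$ is the mean net number of particles that cross the bond from $u$ to $u'$ per unit time, counting all hops and pushes. Cascades started at $x$ produce crossings from $u$ to $u'$ at mean rate $g_x(\eta)G_{\eta-\delta_x}(x,u)\,q(u,u')$. Therefore
\begin{equation}\label{cur}
j_\eta(u,u')=q(u,u')h_u(\eta)-q(u',u)h_{u'}(\eta),
\end{equation}
where
$$
h_u(\eta):=\sum_xg_x(\eta)\,G_{\eta-\delta_x}(x,u).
$$
For $q=1$ this is the gradient condition
\begin{equation}\label{grad}
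j_\eta(u,u')=h_u(\eta)-h_{u'}(\eta).
\end{equation}

The function $h_u$ has a simple meaning. Since $V(\eta-\delta_x)=V(\eta)\cup\{x\}$, the walk stopped at $T_{\eta-\delta_x}$ ends at $x$ exactly when it visits $x$ no later than $T_\eta$. By \eqref{sym},
\begin{equation}\label{range}
h_u(\eta)=\mathbf E_u\Big[\sum_{x\in\{X_t:\,t\leq T_\eta\}}g_x(\eta)\Big].
\end{equation}
So $h_u$ adds up the rates of the distinct sites that a walk from $u$ visits until it finds room. In particular $h_u=g_u$ at free sites, and
\begin{equation}\label{free}
(M-\eta(u))\,h_u=(M-\eta(u))\,g_u,\qquad u\in\Lambda_N .
\end{equation}

On $\mathbb Z^d$, formula \eqref{range} with $u=0$ defines a function $h:\mathcal X\to[0,\infty]$. It is infinite at the fully packed configuration. Let $h^\ell$ be defined in the same way, but counting only the sites visited within the first $\ell$ steps. Then $h^\ell$ is local and bounded, and $h^\ell\uparrow h$. In finite volume with $N$ large,
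\begin{equation}\label{trunc}
h_u\geq\tau_uh^\ell\qquad\text{if }\operatorname{dist}(u,\partial)>\ell+R .
\end{equation}

\section{Asymmetric models}

On the torus we introduce a constant field by taking $q(u,u\pm e_i)=1\pm E_i$, with $|E_i|<1$. This biases the first hop and every later push. In one dimension a push of $k$ particles to the right then has rate $g_xk^{-1}(1+kE+O(E^2))$, which to first order is the perturbation used in \cite{GK}.

Constant vectors still satisfy $\zeta Q=0$. The computation of Section \ref{sec:inv} did not use symmetry, so $\mu_N$ is invariant for every $E$. By \eqref{add} and \eqref{kac},
\begin{equation}\label{hmeanN}
\mu_N(h_u)=\zeta_N(u)\,\mu_N\big(V(\eta)\neq\emptyset\big).
\end{equation}
This formula holds on the cylinder too. Under $\mu_N$ each site is full with conditional probability at most $1-c$, given the other sites. Hence \eqref{cur} gives, on the torus at fugacity $\zeta$,
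\begin{equation}\label{response}
\mu_N\big(j_\eta(u,u+e_i)\big)=2\zeta E_i\,\big(1-O(e^{-cN^d})\big).
\end{equation}
The response is linear at every field strength.

\section{Transport coefficients}

Let $\nu$ be any Gibbs measure on $\mathbb Z^d$ with fugacity $\zeta$. We apply \eqref{dlr} to each term of $h=\sum_xg_x(\eta)\mathbf P_0(X_{T_{\eta-\delta_x}}=x)$ and get
$$
\nu(h)=\zeta\sum_x\nu\big(a_x\,\mathbf P_0(X_{T_\eta}=x)\big)=\zeta\,\nu\big(\mathbf P_0(T_\eta<\infty)\big).
$$
The walk visits infinitely many sites, and $n$ given sites are all full with probability at most $(1-c)^n$. So $T_\eta<\infty$ almost surely, and
\begin{equation}\label{hmean}
\nu(h)=\zeta .
\end{equation}
The average of $h$ is the same in all phases that coexist at a given fugacity.

In local equilibrium, \eqref{grad} and \eqref{hmean} lead to the current $-\nabla z(\rho)$, that is, to $D=z'$. The next section makes this rigorous. Formula \eqref{response} gives $\sigma=2z$. These are the coefficients \eqref{main}. Since $z'=zf''$ wherever $f''$ exists, they satisfy the Einstein relation.

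For $M=1$ and $\Phi=0$ we have $z=\rho/(1-\rho)$, and $D=(1-\rho)^{-2}$ in every dimension. For the Ising lattice gas, $H=-J\sum_{\langle x,y\rangle}\eta(x)\eta(y)$, a particle with $n$ occupied neighbors has $g_x=e^{-Jn}$. If $d\geq2$ and $J$ is above its critical value, then $D=0$ and $\sigma=2e^{-dJ}$ throughout the coexistence interval.

\section{Hydrodynamic limit}

Let $\Omega$ be $\mathbb T^d$ or $(0,1)\times\mathbb T^{d-1}$, with scalar product $\langle\cdot,\cdot\rangle$ in $L^2(\Omega)$. On the cylinder put $\bar\zeta(\theta)=\zeta_-+(\zeta_+-\zeta_-)\theta_1$. On the torus put $\bar\zeta=\zeta_N=1$. We identify a function on $\Lambda_N$ with the step function that takes its value at $u$ on the cube $u/N+[0,1/N)^d$, and is zero outside these cubes. In this section $\eta_t$ has generator $N^2\mathcal L_N$, with $q=1$.

The limiting equation is
\begin{equation}\label{pde}
\partial_t\rho=\Delta z(\rho),\qquad z(\rho)=\zeta_\pm\ \text{ on the faces of the cylinder}.
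\end{equation}
A \emph{weak solution} is a measurable $\rho:[0,\infty)\times\Omega\to[0,M]$ such that, for every $t$, the function $z(\rho)$ is integrable on $[0,t]\times\Omega$ and
\begin{equation}\label{weak}
\langle\rho_t-\rho_0,\psi\rangle=\int_0^t\langle z(\rho_s)-\bar\zeta,\Delta\psi\rangle\,ds
\end{equation}
for all $\psi\in C^2(\overline\Omega)$ that vanish on $\partial\Omega$. In particular $t\mapsto\rho_t$ is weakly continuous in $L^2(\Omega)$.

\begin{theorem}\label{thm:hydro}
Take any $d$, any $M$ and any finite range interaction. Let $\rho_0:\Omega\to[0,M]$ be measurable, and on the torus assume $\int\rho_0<M$. Then \eqref{pde} has exactly one weak solution with initial datum $\rho_0$. If $\langle\eta_0,\psi\rangle\to\langle\rho_0,\psi\rangle$ in probability for every continuous $\psi$, then for every $t>0$ and every continuous $\psi$
$$
\langle\eta_t,\psi\rangle\longrightarrow\langle\rho_t,\psi\rangle\qquad\text{in probability}.
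$$
\end{theorem}

It is enough to treat deterministic configurations $\eta_0$ that converge weakly to $\rho_0$. Indeed, the weak topology on profiles with values in $[0,M]$ is metrizable. A random $\eta_0$ lies with probability tending to one in a shrinking ball around $\rho_0$, and we may choose the worst configuration in that ball.

\subsection{An energy inequality}
Let $\Gamma$ be the inverse of the discrete operator $-\Delta$. On the cylinder it has zero boundary values. On the torus it inverts $-\Delta$ on functions of mean zero and annihilates the constants. Let $\gamma(u)=\Gamma(u,u)$. On the torus $\gamma$ is constant. On the cylinder, a Fourier transform in the transverse directions shows that $\gamma(u)$ is an average over $\kappa\geq0$ of
$$
\frac{\sinh(\kappa u_1)\sinh(\kappa(N-u_1))}{\sinh\kappa\,\sinh(\kappa N)}=\frac{\cosh(\kappa N)-\cosh(\kappa(N-2u_1))}{2\sinh\kappa\,\sinh(\kappa N)}\,.
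$$
Here $2\cosh\kappa-2$ runs through the transverse eigenvalues, and the value at $\kappa=0$ is $u_1(N-u_1)/N$. Hence $\Delta\gamma\leq0$ in $\Lambda_N$, and $\gamma(x')\leq1$ for $x\in\partial$.

Let $v$ be a real function on $\Lambda_N$. On the torus we assume that it has the same total mass as $\eta$. Define
$$
U(\eta)=\frac12\sum_{u,u'}(\eta-v)(u)\,\Gamma(u,u')\,(\eta-v)(u').
$$
Fix $x$ with $g_x(\eta)>0$ and put $\xi=\eta-\delta_x$. The function
$$
\phi(y)=U(\xi)+\Gamma(\xi-v)(y)+\tfrac12\gamma(y)
$$
is defined at all sites and equals $U(\xi+\delta_y)$ at the free ones. For $u\in\Lambda_N$,
$$
\Delta\phi(u)=-(\eta-v)(u)+\delta_x(u)+e(u),
$$
where $e=-N^{-d}$ on the torus and $e=\frac12\Delta\gamma$ on the cylinder. In both cases $e\leq0$. We insert this in \eqref{dynkin}, multiply by $g_x$ and sum over $x$. Since $G_\xi(x,u)=\I[u=x]$ at free sites $u$, we obtain the exact formula
$$
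\mathcal L_NU=\sum_{u\in\Lambda_N}\big[g_u-h_u(\eta-v)(u)+h_ue(u)\big]+\sum_{x\in\partial}\zeta_N(x)\big[\Gamma(\eta-v)(x')+\tfrac12\gamma(x')\big].
$$
On the cylinder $\sum_{x\in\partial}\zeta_N(x)\Gamma(x',u)=\zeta_N(u)$, because $\zeta_N$ is harmonic. On the torus $\sum_u\zeta_N(\eta-v)(u)=0$. Using \eqref{free}, we conclude in both cases that
\begin{equation}\label{energy}
\mathcal L_NU\leq\sum_{u\in\Lambda_N}\Big[b_u-\big(M-v(u)\big)h_u+\zeta_N(u)(\eta-v)(u)\Big]+CN^{d-1}.
\end{equation}
The only term that is not local and bounded is the one containing $h_u$, and it is nonpositive when $v\leq M$.

\subsection{Local equilibrium}
Call a probability measure $\nu$ on $\mathcal X$ \emph{balanced} if it is translation invariant and
\begin{equation}\label{bal}
\nu\big(g_x\,a_y\,F(\eta-\delta_x)\big)=\nu\big(g_y\,a_x\,F(\eta-\delta_y)\big)
\end{equation}
for all neighbors $x,y$ and all local $F$. The first assertion of the next lemma is a version of Georgii's theorem on canonical Gibbs measures \cite{GeoC}. We include a proof.

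\begin{lemma}\label{lem:bal}
Each ergodic component of a balanced measure $\nu$ is a Gibbs measure, or the point mass at the empty or at the fully packed configuration. Moreover, for $v\in[0,M)$ and $w\in\mathbb R$,
\begin{equation}\label{key}
\nu\big(b_0-(M-v)h+w(\eta(0)-v)\big)\leq M\,|w-z(v)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the indicator of a pattern $\xi$ in a large cube $B$, and let $\nu_B$ be the marginal on $B$. Then \eqref{bal} says that $\nu_B\,e^{H_B}$ is unchanged by a hop onto a free neighbor, at distance more than $R$ from the complement of $B$. Chaining hops as in Section \ref{sec:inv}, we get \eqref{bal} for all $x\neq y$.

Let $Y$ be the difference of the two integrands in \eqref{bal}, and let $Y_n$ be the average of its translates over a cube of side $n$. Removing one particle changes $Y_n$ by $O(n^{-d})$. Hence \eqref{bal}, applied to $FY_n$, gives $\nu(YY_n)\to0$. By the ergodic theorem, the conditional expectation of $Y$ given the invariant events vanishes. Countably many $F$ suffice, so almost every ergodic component satisfies \eqref{bal}.

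Now let $\nu$ be ergodic. Take $x=0$ in \eqref{bal} and average over $y$ in a large cube. In the limit,
$$
\nu\big(g_0F(\eta-\delta_0)\big)\,\nu(a_0)=\nu(a_0F)\,\nu(g_0).
$$
If $\nu(a_0)=0$, the configuration is fully packed. Otherwise this is \eqref{dlr} with $\zeta=\nu(g_0)/\nu(a_0)$. This proves the first assertion.

For the fully packed configuration the left side of \eqref{key} is $-\infty$. For a component with density $\rho<M$, by \eqref{bmean} and \eqref{hmean} it equals
$$
(w-z(\rho))(\rho-v)=(w-z(v))(\rho-v)-(z(\rho)-z(v))(\rho-v)\leq M|w-z(v)|,
$$
because $z$ is nondecreasing. Averaging over the components gives \eqref{key}.
\end{proof}

Fix $t>0$ and extend the configurations to $\mathbb Z^d$, periodically or by the frozen boundary condition. Define a measure $\Theta_N$ on the compact space $[0,t]\times\overline\Omega\times\mathcal X$ by
$$
\Theta_N(\psi\otimes F)=\int_0^t\!\!\int_\Omega\psi(s,\theta)\,\mathbb E\big[\tau_{\lfloor N\theta\rfloor}F(\eta_s)\big]\,d\theta\,ds .
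$$
Its marginal in $(s,\theta)$ is the Lebesgue measure, so every limit point has the form $\Theta=ds\,d\theta\,\nu_{s,\theta}$. For the same reason, along a convergent subsequence $\Theta_N(\psi_N\otimes F)\to\Theta(\psi\otimes F)$ whenever $F$ is local and $\psi_N\to\psi$ in $L^1$.

\begin{lemma}\label{lem:loc}
For every limit point, $\nu_{s,\theta}$ is balanced for almost every $(s,\theta)$.
\end{lemma}

\begin{proof}
Translation invariance holds because a shift by one site changes a continuous $\psi$ by $o(1)$. Let $\varphi_s$ be the density of the law of $\eta_s$ with respect to $\mu_N$. The initial relative entropy is at most $CN^d$, since $\mu_N(\eta)\geq e^{-CN^d}$. As $\mu_N$ is invariant, the entropy decreases at a rate at least
$$
N^2\sum_{\eta,\eta'}\mu_N(\eta)\,\mathcal L_N(\eta,\eta')\Big(\sqrt{\varphi_s(\eta')}-\sqrt{\varphi_s(\eta)}\Big)^2 ;
$$
see \cite[Appendix 1]{KL}. For free neighbors we have $c_\xi(x,y)\geq1$. Keeping only these transitions and using \eqref{add}, we get
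\begin{equation}\label{dir}
\int_0^t\sum_{x\sim y}\mathcal D_{xy}(s)\,ds\leq CN^{d-2},
\end{equation}
where the sum is over neighbors in $\Lambda_N$ and
$$
\mathcal D_{xy}(s)=\sum_{\xi:\ x,y\in V(\xi)}\mu_N(\xi)\Big(\sqrt{\varphi_s(\xi+\delta_x)}-\sqrt{\varphi_s(\xi+\delta_y)}\Big)^2 .
$$
Again by \eqref{add},
$$
\mathbb E\big[g_x(\eta_s)a_y(\eta_s)F(\eta_s-\delta_x)\big]=\zeta_N(x)\sum_{\xi:\ x,y\in V(\xi)}\mu_N(\xi)\,\varphi_s(\xi+\delta_x)F(\xi).
$$
For $F=1$ this is at most $C$. Also $|\zeta_N(x)-\zeta_N(y)|\leq C/N$. By the Cauchy--Schwarz inequality, exchanging $x$ and $y$ changes the expression by at most $C\|F\|_\infty(\mathcal D_{xy}^{1/2}+N^{-1})$. By \eqref{dir}, the average of this bound over space and time tends to zero. Sites near the reservoirs form a vanishing fraction of the volume, so \eqref{bal} holds in the limit.
\end{proof}

\subsection{Convergence and uniqueness}
Let $K$ be the inverse of $-\Delta$ on $L^2(\Omega)$, with the same conventions as for $\Gamma$. It is compact, and it maps $L^\infty$ boundedly into itself. Let $P_N$ be the orthogonal projection on the step functions, and put
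$$
K_N=N^{-2}\Gamma P_N,\qquad \|\psi\|^2=\langle\psi,K\psi\rangle,\qquad\|\psi\|_N^2=\langle\psi,K_N\psi\rangle .
$$
Both $K$ and $K_N$ are diagonal in trigonometric bases. The nonzero eigenvalues at wave vector $k$ are $|k|^{-2}$ and $(4N^2\sum_i\sin^2(k_i/2N))^{-1}\leq C|k|^{-2}$, where $|k_i|\leq\pi N$. For fixed $k$ the discrete eigenvalue and eigenfunction converge to the continuous ones. Hence $K_N\to K$ in operator norm, and
\begin{equation}\label{normconv}
\psi_N\to\psi\ \text{ weakly in }L^2\quad\Longrightarrow\quad\|\psi_N\|_N\to\|\psi\| .
\end{equation}

Let $\rho$ be any weak solution. For $\epsilon>0$ and $s\in[0,t]$ set
$$
v_s=\frac1\epsilon\int_s^{s+\epsilon}\rho_{s'}\,ds',\qquad w_s=\frac1\epsilon\int_s^{s+\epsilon}z(\rho_{s'})\,ds' .
$$
The derivative $\dot v_s=(\rho_{s+\epsilon}-\rho_s)/\epsilon$ is bounded. Testing \eqref{weak} with the eigenfunctions of $\Delta$, we find
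$$
w_s=\bar\zeta-K\dot v_s+\beta_s ,
$$
where $\beta_s=0$ on the cylinder, and on the torus $\beta_s$ is the spatial mean of $w_s-1$. Thus $w$ is bounded for fixed $\epsilon$. The function $a\mapsto a/(M-a)$ is convex, so \eqref{zbound} and Jensen's inequality give
\begin{equation}\label{dom}
z(v)\leq Cw ,
\end{equation}
with $C$ independent of $\epsilon$. In particular $v$ stays away from $M$.

Let $v^N_s=P_Nv_s$. On the torus we add a constant, independent of $s$, so that $v^N_s$ has the same mass as $\eta_0$. This constant tends to zero, so $v^N\leq M$ for large $N$. Let $w^N_s=\zeta_N-K_N\dot v_s+\beta_s$. Then $v^N\to v$ and $w^N\to w$ in $L^2([0,t]\times\Omega)$. From \eqref{energy},
$$
\frac d{ds}\,\frac12\,\mathbb E\|\eta_s-v^N_s\|_N^2\leq\frac1{N^d}\sum_u\mathbb E\Big[b_u-\big(M-v^N_s(u)\big)h_u+w^N_s(u)(\eta_s-v^N_s)(u)\Big]+\frac CN .
$$
The constant $\beta_s$ contributes nothing here, since on the torus $\eta_s-v_s^N$ has mean zero.

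The right side can only increase if we replace $h_u$ by $\tau_uh^\ell$ at the sites allowed in \eqref{trunc}, and by zero at the others. We integrate over $[0,t]$. We then take a subsequence along which $\mathbb E\|\eta_t-v^N_t\|_N^2$ tends to its upper limit and $\Theta_N$ converges. With \eqref{normconv} this gives, for every $\ell$,
\begin{multline*}
\limsup_N\frac12\,\mathbb E\|\eta_t-v^N_t\|_N^2\leq\frac12\|\rho_0-v_0\|^2\\
+\int_0^t\!\!\int_\Omega\nu_{s,\theta}\big(b_0-(M-v)h^\ell+w(\eta(0)-v)\big)\,d\theta\,ds .
\end{multline*}
Let $\ell\to\infty$ by monotone convergence, and apply Lemmas \ref{lem:loc} and \ref{lem:bal}. We arrive at
\begin{equation}\label{stab}
\limsup_N\frac12\,\mathbb E\|\eta_t-v^N_t\|_N^2\leq\frac12\|\rho_0-v_0\|^2+M\int_0^t\!\!\int_\Omega|w-z(v)|\,d\theta\,ds .
\end{equation}

Now let $\epsilon\to0$. Then $v\to\rho$ and $w\to z(\rho)$ in $L^1$. Since $\rho<M$ almost everywhere, $z(v)\to z(\rho)$ in measure. By \eqref{dom} the functions $z(v)$ are uniformly integrable, so this convergence also holds in $L^1$. By weak continuity in time, $\|v_0-\rho_0\|$ and $\|v_t-\rho_t\|$ tend to zero. The triangle inequality, \eqref{normconv} and \eqref{stab} give
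$$
\lim_{N\to\infty}\mathbb E\|\eta_t-\rho_t\|_N^2=0 .
$$
The same holds with $\|\cdot\|$ in place of $\|\cdot\|_N$. So each trigonometric coefficient of $\eta_t-\rho_t$ tends to zero in probability; on the torus the constant mode is conserved. As the profiles are bounded, this is the convergence claimed in Theorem \ref{thm:hydro}.

Every $\rho_0$ is a weak limit of configurations, for instance of a typical sample of independent occupation numbers with means $P_N\rho_0$. We have shown that the process then converges to any weak solution. Hence there is at most one.

\subsection{Existence}
It remains to construct a solution, which we do by standard monotonicity arguments \cite{Bre}. Assume first that $\rho_0\leq m<M$, and on the cylinder choose $m$ so that $z(m)\geq\zeta_\pm$. Extend $z$ from $[0,m]$ to $\mathbb R$ by constants. By Peano's theorem the system
$$
\dot\rho^N=N^2\Delta z(\rho^N),\qquad\rho^N_0=P_N\rho_0,
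$$
with boundary values $\zeta_\pm$ for $z(\rho^N)$, has a global solution.

This system preserves order. Let $\rho^N$ and $\tilde\rho^N$ be two solutions, the first with the smaller boundary values. The difference $z(\rho^N)-z(\tilde\rho^N)$ is nonnegative on the set $\{\rho^N>\tilde\rho^N\}$ and nonpositive elsewhere. The sum of its Laplacian over this set is therefore nonpositive, so $\sum_u(\rho^N-\tilde\rho^N)^+$ does not increase. Comparison with constants gives $0\leq\rho^N\leq m$.

By summation by parts, the functions $t\mapsto\langle\rho^N_t,\psi\rangle$ are equicontinuous for each test function $\psi$. Along a subsequence, $\rho^N_t\to\rho_t$ weakly for every $t$, and $z(\rho^N)\to\chi$ weakly in space and time. The limit satisfies \eqref{weak} with $\chi$ in place of $z(\rho)$. Put $\alpha=\int\rho_0$ on the torus and $\alpha=0$ on the cylinder. Summing over the trigonometric modes, we get
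\begin{align}
\tfrac12\|\rho^N_0\|_N^2-\tfrac12\|\rho^N_t\|_N^2&=\int_0^t\langle z(\rho^N_s)-\zeta_N,\rho^N_s-\alpha\rangle\,ds,\nonumber\\
\tfrac12\|\rho_0\|^2-\tfrac12\|\rho_t\|^2&=\int_0^t\langle\chi_s-\bar\zeta,\rho_s-\alpha\rangle\,ds .\label{enid}
\end{align}
By \eqref{normconv} the left sides converge, so $\int_0^t\langle z(\rho^N),\rho^N\rangle\to\int_0^t\langle\chi,\rho\rangle$. For bounded measurable $\omega$ we may thus pass to the limit in $\int_0^t\langle z(\rho^N)-z(\omega),\rho^N-\omega\rangle\geq0$. This gives $\int_0^t\langle\chi-z(\omega),\rho-\omega\rangle\geq0$. Taking $\omega=\rho\pm\epsilon\psi$ and letting $\epsilon\to0$ shows that $\chi=z(\rho)$.

For general $\rho_0$, let $\rho^{(n)}$ be the solution with datum $\min(\rho_0,M-1/n)$. Using a common subsequence in the construction, we see that $\rho^{(n)}$ increases with $n$. The corresponding constants satisfy $\alpha_n\leq\alpha<M$, and
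$$
z(a)(a-\alpha_n)\geq\tfrac12(M-\alpha)\,z(a)-C\qquad\text{for }0\leq a<M .
$$
So \eqref{enid} bounds $z(\rho^{(n)})$ in $L^1([0,t]\times\Omega)$, uniformly in $n$. By monotone convergence, the limit of $\rho^{(n)}$ is a weak solution. This completes the proof of Theorem \ref{thm:hydro}.

\section{Steady state between two reservoirs}

We now consider the cylinder and the unscaled generator $\mathcal L_N$. By Section \ref{sec:inv}, the unique steady state is the measure \eqref{mu}. Reservoir sites are always free, so \eqref{hmeanN} gives $\mu_N(h_u)=\zeta_N(u)$. Therefore
\begin{equation}\label{fick}
\mu_N\big(j_\eta(u,u+e_1)\big)=\frac{\zeta_--\zeta_+}N\,.
\end{equation}
Fick's law holds exactly, at every size and every temperature.

\smallskip

Next we find the density profile when $\zeta_-\neq\zeta_+$. For continuous $\psi$,
$$
\lim_{N\to\infty}\frac1{N^d}\log\mu_N\big(e^{N^d\langle\eta,\psi\rangle}\big)=\int_\Omega\big[p(\log\bar\zeta+\psi)-p(\log\bar\zeta)\big]\,d\theta .
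$$
To see this, cut $\Lambda_N$ into cubes of side $\lfloor\epsilon N\rfloor$. Dropping the interaction between cubes changes the logarithms of the partition functions by $O(N^{d-1}/\epsilon)$. Freezing $\zeta_N$ and $\psi$ in each cube, and discarding the leftover sites, changes them by $o_\epsilon(1)N^d$. The definition of $p$ then applies in each cube.

The convex function $p$ is differentiable outside a countable set, and $\bar\zeta$ is strictly monotone in $\theta_1$. Hence the right side, with $s\psi$ in place of $\psi$, is differentiable at $s=0$. By the exponential Chebyshev inequality, under $\mu_N$ the density converges weakly in probability to
\begin{equation}\label{profile}
\bar\rho(\theta)=p'\big(\log\bar\zeta(\theta)\big).
\end{equation}
This profile jumps at every first order transition with fugacity strictly between $\zeta_-$ and $\zeta_+$. For the low temperature Ising gas with $\zeta_-<e^{-dJ}<\zeta_+$, vapor and liquid are separated by the plane $\theta_1=(e^{-dJ}-\zeta_-)/(\zeta_+-\zeta_-)$.

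\smallskip

Finally, let $\mathcal J_t$ be the net number of particles that enter the right reservoir up to time $t$. For $\lambda\in\mathbb R$ put
$$
A(u)=1+(e^\lambda-1)\frac{u_1}N,\qquad F(\eta)=\prod_{u\in\Lambda_N}A(u)^{\eta(u)} .
$$
A cascade from $x$ to $y$ multiplies $e^{\lambda\mathcal J}F(\eta)$ by $A(y)/A(x)$. This remains true if $x$ or $y$ is a reservoir site. Since $\Delta A=0$ in $\Lambda_N$, identity \eqref{dynkin} gives
$$
\sum_{x,y}g_x(\eta)\,c_{\eta-\delta_x}(x,y)\Big[\frac{A(y)}{A(x)}-1\Big]=\sum_{x\in\partial}\zeta_N(x)\frac{A(x')-A(x)}{A(x)}\,.
$$
The right side does not depend on $\eta$, and equals
\begin{equation}\label{scgf}
\Psi_N(\lambda)=N^{d-2}\big[\zeta_-(e^\lambda-1)+\zeta_+(e^{-\lambda}-1)\big].
\end{equation}
Thus $e^{\lambda\mathcal J_t-t\Psi_N(\lambda)}F(\eta_t)$ is a martingale. For every initial condition and every $t$ it follows that
$$
\big|\log\mathbb E\,e^{\lambda\mathcal J_t}-t\,\Psi_N(\lambda)\big|\leq M|\Lambda_N|\,|\lambda| .
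$$
So \eqref{scgf} is the scaled cumulant generating function of the current, for every interaction. It is that of a difference of two independent Poisson processes. At $\zeta_-=\zeta_+=\zeta$ its second derivative at zero is $2\zeta N^{d-2}$, in agreement with $\sigma=2z$. Formulas \eqref{fick} and \eqref{scgf} have the form known for the zero range process \cite{DF,HRS}, although here the particles interact at a distance.

\section{Related models}

\subsection{Other push rates in one dimension}
Let $d=M=1$, and give a push of $k$ particles started at $x$ the rate $g_x\,r(k)$, with $r\geq0$ of at most polynomial growth. By \eqref{add} the dynamics is reversible for every interaction. In general it is gradient only for the rates used above. Indeed, take $H=-J\sum_i\eta(i)\eta(i+2)$ with $J\neq0$, and place particles at $1,\dots,n$. The total current vanishes by symmetry. Adding a particle at $n+2$ multiplies $g_n$ by $e^{-J}$ and changes no other rate in the cluster. The total current becomes a nonzero multiple of $r(1)-nr(n)$, so the gradient condition forces $r(n)=r(1)/n$.

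For a nearest neighbor interaction every $r$ is allowed. The rates are then invariant under the reflection of each cluster, so the currents of a cluster sum to zero. As in \cite{GK}, the current is the gradient of a function $h$ that vanishes on empty sites. Consider the cluster between holes at $0$ and $n$. Compute the rate at which its moves change $\sum_{u=0}^n u(n-u)\eta(u)$, once directly and once by summation by parts. Equating the two expressions gives
$$
\sum_{u=1}^{n-1}h_u=\sum_{k=1}^{n-1}g_k\,r(k)\,k\,(n-k).
$$
Under the Gibbs measure the distances between consecutive holes are independent, with a law $(\pi_k)$ of mean $1/(1-\rho)$. Applying \eqref{dlr} at the site $k$, we obtain
\begin{equation}\label{oned}
\nu(h)=z(\rho)(1-\rho)\sum_{k,l\geq1}k\,r(k)\,l\,\pi_k\pi_l=z(\rho)\sum_{k\geq1}k\,r(k)\,\pi_k .
\end{equation}
Here $\pi_1=1-\alpha$ and $\pi_k=\alpha\beta(1-\beta)^{k-2}$ for $k\geq2$, where $\alpha$ and $\beta$ are the probabilities of the transitions $0\to1$ and $1\to0$ in the Markov measure $\nu$.

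The prescription of \cite{GK} gives $D$ as the derivative of \eqref{oned} in $\rho$; we do not prove the hydrodynamic limit for general $r$. Without interaction $\pi_k=(1-\rho)\rho^{k-1}$, and we recover $D=\sum_kk^2r(k)\rho^{k-1}$. For $r(k)=\I[k=1]$ and the Hamiltonian of \cite[Section 9]{GK}, we have $z=(1-\beta)/(1-\alpha)$. Then $\nu(h)=1-\beta$, which agrees with the value found there.

\subsection{Relaxed exclusion}
The models of \cite[Section 11]{GK} are the case $d=1$ of \eqref{gen} with an on-site interaction, so that $g_x=g(\eta(x))$. There the average of $h$ is found as a sum of two terms. With $Z_m=\sum_{k\leq m}\zeta^k/(g(1)\cdots g(k))$, these are
$$
\frac{\zeta^M}{g(1)\cdots g(M-1)\,Z_{M-1}}\qquad\text{and}\qquad\frac{\zeta Z_{M-2}}{Z_{M-1}}\,.
$$
Their sum is $\zeta$, as \eqref{hmean} requires. Thus the diffusion coefficient is the derivative of the fugacity for every $M$, and Theorem \ref{thm:hydro} supplies the hydrodynamic limit of these models.

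\subsection{Straight pushes}
In dimension $d\geq2$ one may prefer a push to keep its direction. This model is obtained by applying the construction of Section \ref{sec:model} to each coordinate line of the torus, with the same rates $g_x$, and adding the generators. It is reversible for every interaction. The current in direction $i$ is the gradient of the function \eqref{range} built from the one-dimensional walk in that direction, and this function again has mean $\zeta$. The formal transport coefficients are therefore \eqref{main}. Our proof of the hydrodynamic limit uses that a single function $h$ serves all directions, and it does not cover this variant.

\end{document}
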